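\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Sequential Sampling Equilibrium:\\ Elementary Proofs from a Likelihood Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
This paper gives short, self-contained proofs of the main results of \citet{G22}: a sequential sampling equilibrium always exists, and limit points of equilibria as sampling costs vanish are Nash equilibria.
Both rest on one elementary bound on a likelihood ratio.
Integrated over the unknown distribution, the bound shows that players stop by a fixed date.
Summed over the samples at which they stop, it shows that they rarely err when sampling is cheap.
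No assumption is added, and Brouwer's theorem is the only non-elementary result used.
The theorems on rationalizability and comparative statics also receive short proofs.
\end{abstract}

\section{Introduction}

A seller who looks up rivals' prices before setting her own must decide when she has seen enough.
She makes that decision using her prior, but what she sees is generated by what her rivals actually do.
Any analysis of her behavior must therefore pass from statements that hold \emph{on average under the prior} to statements that hold \emph{under the true distribution}, to which the prior may assign probability zero.

This is the central difficulty in the theory of sequential sampling equilibrium of \citet{G22}.
There, each player buys observations of the opponents' play one at a time, stops optimally, and best responds to the resulting belief.
In equilibrium, the distributions that are sampled are the distributions that are played.
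The two basic theorems are that an equilibrium exists and that equilibria approach Nash equilibria as observations become free.
The first requires that players stop under the true distribution, and the second that they learn it, although the data determine the sample size.

This paper obtains both facts from one inequality: a long sample is much less likely under a distribution far from its empirical frequency than under the prior.
We use the inequality twice.
Fixing the sample and integrating over distributions shows that posterior expected payoffs track the empirical frequency.
A late observation barely moves that frequency, so it is not worth its cost whatever its realization, and equilibria are fixed points of a polynomial map.
Fixing the distribution and summing over the samples at which the player stops shows that she rarely stops on a long, misleading sample.
The second use needs no law of large numbers and no maximal inequality.

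We also reprove the two behavioral theorems, on rationalizability and on comparative statics.
Theorems \ref{t:exist}--\ref{t:nash} below are thus Theorems 1--4 of \citet{G22}, at their original generality: payoffs may be nonlinear in the opponents' distribution, priors need not have densities or allow for correlation, and ties may be broken in any way.
No result of that paper is assumed.

\subsection{Related Literature}

The theorems are not new, and the tools have a history in two literatures.
The contribution is the shorter route from the tools to the theorems.

\paragraph{Sequential Sampling.}
The closest work is \citet{G22}, which contains the only earlier proofs known to us; Section \ref{s:discussion} compares the arguments.
From it we keep the observations that stopping times are bounded and that cheap sampling leads to long samples.
We also keep its normalized value functions, and the induction that shows them to be monotone, in the proof of Theorem \ref{t:mono}.
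That a Bayes procedure is truncated when the gain from one more observation eventually stays below its cost is classical; see \citet{R65} and the references there.
\citet{S62} studies Bayes sequential tests as costs vanish.

\paragraph{Likelihood Bounds.}
Lemma \ref{l:bound} is a qualitative form of the estimate of \citet{DF90}, stated for the posterior density instead of its integral, and our proof follows their approach.
\citet{FLS23} extend that estimate to priors without full support, including those that impose independence.
Summing a likelihood inequality over terminal samples is how \citet{W47} bounds error probabilities.
Its use with a mixture of likelihoods is developed in \citet{R70}; see \citet{WR20} for a formulation in terms of the ratio of prior to posterior.

\section{Sequential Sampling Equilibrium}

\subsection{Setup}

\paragraph{Preliminaries.}
A game $\Gamma$ has finitely many players $i$, finite action sets $A_i$, and continuous payoffs $u_i:A_i\times\Delta(A_{-i})\to\mathbb R$.
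An \emph{extended game} adds, for each player, a cost $c_i>0$ per observation and a prior $\mu_i$ over $\Delta(A_{-i})$.
The prior either has full support or is a product of full-support priors on the sets $\Delta(A_j)$, $j\neq i$.
We drop the index $i$ when discussing a single player.

\paragraph{Beliefs.}
To treat both kinds of prior together, write $A_{-i}=Y_1\times\dots\times Y_d$, with a single factor in the first case and one factor per opponent in the second.
Then $\mu$ has full support on
\[
P:=\Delta(Y_1)\times\dots\times\Delta(Y_d).
\]
We regard $P$ as a convex polytope, with the Euclidean norm and one coordinate $p_z$ for each $z$ in the disjoint union of the $Y_j$.
A point of $P$ also stands for the product distribution it induces on $A_{-i}$.
In either case, $\sigma_{-i}\in P$ for every mixed action profile $\sigma$.

\paragraph{Samples.}
A \emph{sample} $h$ is a finite sequence in $A_{-i}$; its length is $|h|$, and $hg$ denotes $h$ followed by $g$.
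Its \emph{frequency} $f_h\in P$ lists the empirical distributions of the $d$ components (it is arbitrary if $h$ is empty).
Observations are i.i.d.\ given $p\in P$, so the probabilities of $h$ under $p$ and under the prior are
\[
L_p(h):=\prod_z p_z^{\,|h|f_{h,z}}\quad(0^0:=1),
\qquad
L_\mu(h):=\int_P L_p(h)\,d\mu(p)>0 .
\]
The posterior $\mu|h$ has density $L_p(h)/L_\mu(h)$ with respect to $\mu$.

\subsection{Equilibrium}

\paragraph{Choice.}
Let $U(a,h):=\int u(a,p)\,d(\mu|h)(p)$ and $v(h):=\max_aU(a,h)$.
A \emph{selection} $\sigma^*$ assigns to each $h$ a distribution over the maximizers.
Since $\sum_{|g|=n}L_p(hg)=L_p(h)$, we have for every $n$
\begin{equation}\label{e:average}
U(a,h)=\sum_{|g|=n}\frac{L_\mu(hg)}{L_\mu(h)}\,U(a,hg).
\end{equation}

\paragraph{Optimal Stopping.}
The value after $h$ is
\[
V(h):=\sup_\theta\,\mathbb E_{\mu|h}\big[v(hy_1\dots y_\theta)-c\,\theta\big],
\]
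where $\theta\geq0$ ranges over stopping times of the further observations $y_1,y_2,\dots$, and never stopping pays $-\infty$.
The player stops at the first date $\tau$ at which $V=v$.
Let $H$ be the set of \emph{terminal} samples: those with $V=v$ that have no proper initial segment with $V=v$.
We say that $a$ is \emph{chosen at} $h$ if $h\in H$ and $\sigma^*(h)(a)>0$; in that case $V(h)=U(a,h)$.
When the true distribution is $p$, the player's choice probabilities are
\[
b(p):=\sum_{h\in H}L_p(h)\,\sigma^*(h).
\]

\begin{definition}[\citealp{G22}]
A mixed action profile $\sigma$ is a \emph{sequential sampling equilibrium} if, for some selections, $\sigma_i=b_i(\sigma_{-i})$ for all $i$.
\end{definition}

\paragraph{Existence.}
The definition can always be satisfied.

\begin{theorem}\label{t:exist}
For any extended game and any selections, a sequential sampling equilibrium exists.
\end{theorem}

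We use two lemmas; all omitted proofs are in Appendix A.
The first is the likelihood bound, together with what it gives when integrated over $p$.

\begin{lemma}\label{l:bound}
(i) For all $\epsilon,\delta>0$ there is $N$ such that, for all samples $h$ and all $p\in P$,
\[
|h|\geq N\ \text{ and }\ \|p-f_h\|\geq\delta
\quad\Longrightarrow\quad
L_p(h)\leq\epsilon\,L_\mu(h).
\]
(ii) $\max_{a}\max_{|h|=t}|U(a,h)-u(a,f_h)|\to0$ as $t\to\infty$.
\end{lemma}

One more observation moves $f_h$ by $O(1/|h|)$, so by (ii) it eventually moves $v$ by less than $c$.
This gives the second lemma.

\begin{lemma}\label{l:horizon}
There is $T$ such that every observation after the $T$-th strictly lowers the net payoff $v(h)-c|h|$, on every path.
In particular, $V(h)=v(h)$ whenever $|h|\geq T$, and $\tau\leq T$.
\end{lemma}

The player therefore solves a problem on a finite tree, and backward induction yields the Bellman equation and the optimality of $\tau$.

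\begin{proof}[Proof of Theorem \ref{t:exist}]
By Lemma \ref{l:horizon}, $H$ is finite and each sample of length $T$ begins with exactly one element of $H$.
Hence
\begin{equation}\label{e:total}
\sum_{h\in H}L_p(h)=1\ \text{ for all }p\in P,
\qquad\text{and so}\qquad
\sum_{h\in H}L_\mu(h)=1 .
\end{equation}
Thus $\sigma\mapsto(b_i(\sigma_{-i}))_i$ is a polynomial map of $\prod_i\Delta(A_i)$ into itself.
It has a fixed point by Brouwer's theorem: a continuous self-map of a nonempty compact convex subset of $\mathbb R^n$ fixes some point.
\end{proof}

\section{Behavioral Implications}

\subsection{Rationalizability}

Define the \emph{regret} $r(a,p):=\max_{a'}u(a',p)-u(a,p)$.
It is continuous in $p$ and vanishes exactly when $a$ is a best response to $p$.
Let $A_i^0:=A_i$.
For $k\geq1$, let $P_i^k$ be the set of $p\in P_i$ that give probability one to $\prod_{j\neq i}A_j^{k-1}$, and let $A_i^k$ be the set of best responses to elements of $P_i^k$.
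These are the \emph{$k$-rationalizable} actions, with correlation allowed when the prior allows it.

\begin{theorem}\label{t:rat}
Fix $\Gamma$ and the priors.
There is $\bar c>0$ such that, if $c_i<\bar c$ for all $i$, every sequential sampling equilibrium $\sigma$ satisfies $\sigma_i(A_i^k)=1$ for all $i$ and $k$.
\end{theorem}

This theorem and Theorem \ref{t:nash} need just one fact about optimal stopping at low cost.
Call $a$ \emph{fallible} if $r(a,q)>0$ for some $q\in P$.

\begin{lemma}\label{l:cheap}
For all $\epsilon>0$ and $N$ there is $\bar c>0$ with the following property.
If $c<\bar c$, $a$ is fallible, and $V(h)=U(a,h)$, then $|h|\geq N$ and $r(a,f_h)<\epsilon$.
\end{lemma}

The reason is that, after any given sample, some finite continuation would talk the player out of a fallible action.
That continuation has positive probability under her belief, so at low cost it pays to wait and see whether it occurs.

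\begin{proof}[Proof of Theorem \ref{t:rat}]
There are finitely many distinct sets $P_i^k$, all nonempty and compact.
Choose $\epsilon>0$ below every positive value of $\min_{p\in P_i^k}r_i(a,p)$, and take the least of the players' thresholds from Lemma \ref{l:cheap} with $N=1$.
The claim is trivial for $k=0$.
Suppose it holds for $k-1$, and let $\sigma_i(a)>0$.
If $a$ is not fallible, then $a\in A_i^k$.
Otherwise, $a$ is chosen at some $h$ with $L_{\sigma_{-i}}(h)>0$, and Lemma \ref{l:cheap} gives $|h|\geq1$ and $r_i(a,f_h)<\epsilon$.
All observations in $h$ lie in $\prod_{j\neq i}A_j^{k-1}$, so $f_h\in P_i^k$.
By the choice of $\epsilon$, $a\in A_i^k$.
\end{proof}

\subsection{Comparative Statics}

Consider two players with actions $\{0,1\}$, and identify $p$ with the probability that the opponent plays $1$.
Let $a$ be a best response to $p=1$, let $\bar a$ be the other action, and assume that $u(a,\cdot)-u(\bar a,\cdot)$ is strictly monotone.
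For continuous payoffs, write $u'\geq_au$ if $u'(a,\cdot)\geq u(a,\cdot)$ and $u'(\bar a,\cdot)=u(\bar a,\cdot)$.
For full-support priors, write $\mu'\geq_{SSD}\mu$ if $\mu'|h$ first-order stochastically dominates $\mu|h$ for every $h$.

\begin{theorem}\label{t:mono}
For every $t$, the probability $\mathbb P_p(\tau\leq t\text{ and $a$ is optimal upon stopping})$ is nondecreasing (i) in $u$ under $\geq_a$, (ii) in $\mu$ under $\geq_{SSD}$, and (iii) in $p$.
It is a polynomial in $p$, and hence $\mathcal C^\infty$.
\end{theorem}

The proof makes the three changes at once and couples the observations in the two problems.
On every path, the first date at which stopping with $a$ is optimal comes no later, and the first date at which stopping with $\bar a$ is optimal comes no earlier.

\section{Convergence to Nash Equilibrium}

We now use the likelihood bound a second time, holding $p$ fixed and summing over samples.

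\begin{theorem}\label{t:nash}
Fix $\Gamma$ and the priors.
Let $\sigma^n$ be a sequential sampling equilibrium for the cost profile $c^n$, where $c^n\to0$.
Then every limit point of $(\sigma^n)_n$ is a Nash equilibrium of $\Gamma$.
\end{theorem}

\begin{proof}
Fix a player and $\epsilon>0$.
Choose $\delta>0$ so that $\|p-q\|<\delta$ implies $|r(a,p)-r(a,q)|<\epsilon$ for all $a$.
Take $N$ from Lemma \ref{l:bound}(i) and then $\bar c$ from Lemma \ref{l:cheap}.

Let $c<\bar c$ and $p\in P$, and suppose an action $a$ with $r(a,p)\geq2\epsilon$ is chosen at $h$.
By Lemma \ref{l:cheap}, $|h|\geq N$ and $r(a,f_h)<\epsilon$.
Hence $\|p-f_h\|\geq\delta$, and so $L_p(h)\leq\epsilon L_\mu(h)$.
Summing over all such $h$ and using \eqref{e:total},
\[
\sum_{a:\ r(a,p)\geq2\epsilon}b(p)(a)\ \leq\ \epsilon\sum_{h\in H}L_\mu(h)\ =\ \epsilon .
\]
This holds for every $p$ and every selection.
Taking $p=\sigma_{-i}^n$ gives, for all large $n$,
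\[
\sum_{a}\sigma_i^n(a)\,r_i(a,\sigma_{-i}^n)\ \leq\ 2\epsilon+\epsilon\max r_i .
\]
As $\epsilon$ is arbitrary, the left side tends to zero.
It is a continuous function of $\sigma^n$, so at any limit point every player's expected regret is zero.
\end{proof}

\section{Discussion}\label{s:discussion}

We close by comparing these proofs with those in \citet{G22}.

\paragraph{Existence.}
The original proof shows that $V$ is uniformly continuous on a space of measures, by approximating it with finite-horizon values.
It then uses the consistency theorem of \citet{B66} to obtain stopping, and Dini's theorem to obtain continuity of $b$.
The bound on the stopping time is derived separately, from \citet{DF90}.
Working with $v$ along paths gives that bound first and makes the other steps unnecessary.

\paragraph{Convergence.}
The original proof obtains long samples by comparing $V$ with the full-information value, using the Dvoretzky--Kiefer--Wolfowitz inequality.
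Lemma \ref{l:cheap} needs only one continuation that changes the player's mind.
The original proof then controls the stopped sample through posterior concentration, optional stopping, and the same inequality again.
Here that step is the sum in the proof of Theorem \ref{t:nash}.

The change also closes a gap.
The optional stopping step treats the distance between the empirical frequency and the true distribution as a supermartingale, which in general it is not.
For a fair coin, that distance is zero after the sample $(0,1)$ and positive after either next observation.
A maximal inequality could repair the step, but none is needed above.

\paragraph{Behavioral Implications.}
For rationalizability, Lemma \ref{l:cheap} takes the place of three lemmas.
For comparative statics, one coupling takes the place of separate arguments for (i), (ii), and (iii), the last of which differentiates a recursion over the continuation region.

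\section*{Appendix A. Omitted Proofs}

\begin{proof}[\textbf{Proof of Lemma \ref{l:bound}}]
(i) Write $t=|h|\geq1$ and $f=f_h$.
We compare both $L_p(h)$ and $L_\mu(h)$ with $L_f(h)>0$.

We may assume $L_p(h)>0$, so that $f_z=0$ wherever $p_z=0$.
Since $x\log x$ has second derivative at least $1$ on $(0,1]$, every coordinate with $p_z>0$ satisfies
$f_z\log(f_z/p_z)\geq(f_z-p_z)+\tfrac12(f_z-p_z)^2$, where $0\log0:=0$.
Summing over these coordinates, the linear terms cancel, and
\[
L_p(h)\leq e^{-t\|p-f\|^2/2}L_f(h)\leq e^{-t\delta^2/2}L_f(h).
\]

Next fix $\eta\in(0,1)$ with $(1-\eta)^d>e^{-\delta^2/2}$, and let $Q_f:=(1-\eta)f+\eta P\subseteq P$.
Every $q\in Q_f$ has $q_z\geq(1-\eta)f_z$ for all $z$, so $L_q(h)\geq(1-\eta)^{dt}L_f(h)$.
The sets $Q_f$ are translates of $\eta P$, so they contain balls of a common radius $\rho>0$, where balls are taken in the affine hull of $P$.
Cover $P$ by finitely many open balls of radius $\rho/2$ centered in $P$, and let $\kappa$ be the least of their $\mu$-measures.
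By full support, $\kappa>0$.
Each $Q_f$ contains one of these balls, namely any that covers the center of its $\rho$-ball.
Therefore
\[
L_\mu(h)\geq\kappa\,(1-\eta)^{dt}L_f(h).
\]
Dividing, $L_p(h)/L_\mu(h)\leq\kappa^{-1}\big(e^{-\delta^2/2}(1-\eta)^{-d}\big)^t$.
This bound tends to zero as $t\to\infty$ and does not depend on $p$ or $f$.

(ii) Integrating (i) against $\mu$ shows that $\mu|h$ gives probability at most $\epsilon$ to $\{p:\|p-f_h\|\geq\delta\}$ when $|h|\geq N$.
For such $h$,
\[
|U(a,h)-u(a,f_h)|\leq\sup_{\|p-q\|<\delta}|u(a,p)-u(a,q)|+2\epsilon\max|u| .
\]
By uniform continuity, the right side can be made arbitrarily small.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{l:horizon}}]
For any observation $y$, $f_{hy}-f_h=(f_y-f_h)/(|h|+1)$.
By Lemma \ref{l:bound}(ii) and the uniform continuity of $\max_au(a,\cdot)$, it follows that $v(hy)-v(h)\to0$ uniformly as $|h|\to\infty$.
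Choose $T$ so that $v(hy)-v(h)<c$ for all $y$ and all $|h|\geq T$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{l:cheap}}]
By Lemma \ref{l:bound}(ii),
\begin{equation}\label{e:regret}
v(h)-U(a,h)-r(a,f_h)\to0\quad\text{uniformly as }|h|\to\infty,
\end{equation}
and none of these terms depends on $c$.
Enlarge $N$ so that the expression is below $\epsilon$ in absolute value for $|h|\geq N$.
Since $V(h)=U(a,h)$ forces $v(h)=U(a,h)$, the conclusion holds for such $h$.
It remains to exclude, for small $c$, each of the finitely many pairs $(a,h)$ with $a$ fallible and $|h|<N$.

Fix such a pair and a point $q$ with $r(a,q)>0$.
Appending to $h$ a long sample $g$ with frequency close to $q$ brings $f_{hg}$ as close to $q$ as we wish.
By \eqref{e:regret}, some $g$ therefore has $v(hg)>U(a,hg)$.
Consider taking exactly $|g|$ more observations.
Since $v\geq U(a,\cdot)$ after every other continuation, \eqref{e:average} gives
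\[
V(h)\geq U(a,h)+\frac{L_\mu(hg)}{L_\mu(h)}\big(v(hg)-U(a,hg)\big)-c\,|g| .
\]
The middle term is positive and $g$ does not depend on $c$, so $V(h)>U(a,h)$ for all small $c$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t:mono}}]
The probability is a finite sum of terms $L_p(h)$, so it is a polynomial.
Let $u'\geq_au$, $\mu'\geq_{SSD}\mu$, and $p'\geq p$, and mark the objects of the second problem with primes.
If $u(a,\cdot)-u(\bar a,\cdot)$ is decreasing, then $a$ is a best response everywhere in both problems, the player stops at once, and both probabilities are one.
Assume therefore that it is increasing.

Write $h'\succeq h$ if the samples have equal length and $h'$ is at least $h$ in each entry.
In that case $L_x(h')L_w(h)\geq L_x(h)L_w(h')$ for $0\leq w\leq x\leq1$.
Integrating against $\mu\times\mu$ over $w\leq s<x$, for each $s$, shows that $\mu|h'$ first-order dominates $\mu|h$, and hence so does $\mu'|h'$.
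Let $D(h):=U(a,h)-U(\bar a,h)$ and let $\pi(h)$ be the mean of $\mu|h$.
Then
\begin{equation}\label{e:order}
D'(h')\geq D(h)\quad\text{and}\quad\pi'(h')\geq\pi(h)\qquad\text{whenever }h'\succeq h .
\end{equation}

For $e\in\{a,\bar a\}$ let $R_e(h):=V(h)-U(e,h)\geq0$.
The Bellman equation and \eqref{e:average} give
\begin{align*}
R_a(h)&=\max\{0,\ -D(h),\ \mathbb E[R_a(hy)]-c\},\\
R_{\bar a}(h)&=\max\{0,\ D(h),\ \mathbb E[R_{\bar a}(hy)]-c\},
\end{align*}
where $y$ is Bernoulli with mean $\pi(h)$.
We claim that
\begin{equation}\label{e:compare}
R'_a(h')\leq R_a(h)\quad\text{and}\quad R'_{\bar a}(h')\geq R_{\bar a}(h)\qquad\text{whenever }h'\succeq h .
\end{equation}
Beyond the horizons that Lemma \ref{l:horizon} gives for the two problems, the third terms can be dropped and \eqref{e:compare} follows from \eqref{e:order}.
For shorter samples, \eqref{e:order} lets us couple the next observations so that $y'\geq y$.
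Then $h'y'\succeq hy$, and \eqref{e:compare} follows by backward induction, comparing the maxima term by term.

Finally, generate the actual observations as $y_s=\mathbf 1\{\xi_s<p\}$ and $y'_s=\mathbf 1\{\xi_s<p'\}$, with $\xi_s$ i.i.d.\ uniform on $[0,1]$.
The two samples are then ordered at every date.
Let $\theta_e$ be the first date at which $R_e=0$, and $\infty$ if there is none.
Since $\tau=\min\{\theta_a,\theta_{\bar a}\}$, the event in the theorem is $\{\theta_a\leq\min\{\theta_{\bar a},t\}\}$.
By \eqref{e:compare}, $\theta'_a\leq\theta_a$ and $\theta'_{\bar a}\geq\theta_{\bar a}$ on every path, so this event is contained in its primed counterpart.
\end{proof}

\end{document}
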